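\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{A Short Proof of the Connectivity Bounds for $W_v$-Paths in Polyhedral Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $W_v$-path in a polyhedral map is a path that never returns to a face it has left. Let $f(\Sigma)$ be the least local connectivity that forces two vertices of a polyhedral map on the surface $\Sigma$ to be joined by such a path. A theorem of Plummer, Ye and Zha says that $f=3$ for the sphere, that $f(\Sigma)\le 9-4\chi(\Sigma)$ for the other surfaces, and that $f(\Sigma)\ge 3-\chi(\Sigma)$ when $\chi(\Sigma)<-1$. We give a short, self-contained proof. The upper bound takes one rerouting step and one application of Euler's formula, and the lower bound comes from a single family of circulant graphs. A further argument improves the upper bound to $5-2\chi(\Sigma)$.
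\end{abstract}

\section{Introduction}

Klee and Wolfe conjectured that one can always travel between two vertices of a polytope along a path that does not return to any facet after leaving it. Such a path is called {\it non-revisiting}, or a {\it $W_v$-path}. The conjecture is true in dimension three \cite{K1,K2}, but it fails in general, by Santos's counterexample to the Hirsch Conjecture \cite{S}.

The same question can be asked on a closed connected surface $\Sigma$. An embedding of a simple graph $G$ in $\Sigma$ is {\it polyhedral} if each face, taken with its boundary, is a closed disk, and the intersection of two distinct faces is empty, a vertex or an edge. A path $P$ {\it revisits} a face $F$ if $P\cap F$ has more than one component. Non-revisiting paths always exist on the projective plane and the torus (Barnette \cite{B2,B3}) and on the Klein bottle (Pulapaka and Vince \cite{PV2}). They need not exist when the Euler characteristic $\chi(\Sigma)$ is less than $-1$ \cite{PV1}.

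Plummer, Ye and Zha \cite{PYZ} related the problem to the {\it local connectivity} $\kappa_G(x,y)$, the largest size of a family of internally disjoint $(x,y)$-paths. This number is always at least $3$, because polyhedrally embedded graphs are 3-connected \cite{MT}. Accordingly, let $f(\Sigma)$ be the least integer $k\ge3$ such that, in every graph $G$ polyhedrally embedded in $\Sigma$, any two vertices with $\kappa_G(x,y)\ge k$ are joined by a $W_v$-path. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[\cite{PYZ}]\label{thm:main}
If $\Sigma$ is the sphere, then $f(\Sigma)=3$. Otherwise
\[3-\tau(\Sigma)\le f(\Sigma)\le 9-4\chi(\Sigma),\]
with $\tau(\Sigma)=\chi(\Sigma)$ when $\chi(\Sigma)<-1$ and $\tau(\Sigma)=0$ when $\chi(\Sigma)\ge-1$.
\end{thm}

The proof also gives the two companion results of \cite{PYZ}. Two vertices are {\it cofacial} if some face contains both. Two internally disjoint $(x,y)$-paths are {\it homotopic} if their union bounds a disk. In the next three statements, $x$ and $y$ are non-cofacial vertices of a graph $G$ polyhedrally embedded in $\Sigma$.

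\begin{thm}[\cite{PYZ}]\label{thm:three}
If $G$ has three internally disjoint, pairwise homotopic $(x,y)$-paths, then it has a $W_v$-path from $x$ to $y$.
\end{thm}

\begin{thm}[\cite{PYZ}]\label{thm:many}
At least $\kappa_G(x,y)+4\chi(\Sigma)-8$ internally disjoint $W_v$-paths join $x$ to $y$.
\end{thm}

The only earlier proof we know is the one in \cite{PYZ}. It attaches a dual curve to each revisit and removes contractible revisits in cases that depend on the position of $x$ and $y$. It then bounds the number of homotopy classes of paths by surgery on $\Sigma$, and minimizes revisits inside a disk spanned by each class. We need no dual curves, homotopy classes or surgery. We choose one family of paths with the fewest revisits and cut $\Sigma$ along all of it. By Euler's formula, all but $8-4\chi(\Sigma)$ of the paths lie between two digons, and a revisit inside a digon can be removed. The device of rerouting a path along a revisited face is not new: see \cite[Lemma 2.3]{PYZ} and the earlier work of Barnette \cite{B1,B2} and of Pulapaka and Vince \cite{PV2}. We need only one case of it, which we prove in full.

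For even $\chi(\Sigma)$, our examples are those of \cite{PYZ}, apart from the way their quadrilaterals are triangulated. We describe them as circulant graphs with a variable step. This makes them quick to check, and it covers odd $\chi(\Sigma)$ with no further construction.

Sections 2 and 3 contain the complete proofs of the three theorems above. Section 4 is not needed for them. It shows that the same family of paths satisfies a better bound, which appears to be new for $\chi(\Sigma)\le0$.

\begin{thm}\label{thm:better}
At least $\kappa_G(x,y)+2\chi(\Sigma)-4$ internally disjoint $W_v$-paths join $x$ to $y$. Hence $f(\Sigma)\le5-2\chi(\Sigma)$ unless $\Sigma$ is the sphere.
\end{thm}

\section{Detours and rerouting}

Let $x$ and $y$ be non-cofacial vertices of a graph $G$ polyhedrally embedded in $\Sigma$. We regard paths as subsets of $\Sigma$. For an $(x,y)$-path $P$, put
\[r(P)=\sum_F\bigl(c(P\cap F)-1\bigr),\]
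where $c$ counts components and the sum is over the faces that meet $P$. A {\it detour} of $P$ from a face $F$ is a subpath of positive length that meets $F$ exactly in its two ends. Thus $P$ revisits $F$ if and only if it has a detour from $F$.

\begin{lemma}\label{lem:reroute}
Let $S$ be a detour of an $(x,y)$-path $P$ from a face $F$. Suppose that $F\cup S$ lies in a closed disk $D\subseteq\Sigma$ whose interior misses $P$. Then there is an $(x,y)$-path $P'\subseteq P\cup\Int D$ with $r(P')<r(P)$.
\end{lemma}

\begin{proof}
The ends of $S$ divide $\partial F$ into two paths $A$ and $A'$. The theta graph $S\cup A\cup A'$ encloses two regions in $D$, one of which is $F$. We may assume that the other is a closed disk $\Delta$ bounded by $S\cup A$. Then $F\cap\Delta=A$, and $B=F\cup\Delta$ is a closed disk bounded by $S\cup A'$. The set $\Delta\setminus S$ lies in $\Int B\subseteq\Int D$, so it misses $P$. Replacing $S$ by $A$ therefore gives an $(x,y)$-path $P'\subseteq P\cup\Int D$ with $P'\cap\Delta=A$.

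The contribution of $F$ to $r$ drops by one, since $A$ joins two components of $P\cap F$. We check that the contribution of another face $E$ cannot rise.

If $E\subseteq\Delta$, then $P'\cap E=A\cap E=F\cap E$, which is connected or empty.

Otherwise $E$ misses $\Int B$, so $P'\cap E$ is obtained from $P\cap E$ by deleting the interior of $S$. This can split a component only if $S\subseteq E$. In that case $E\cap F$ contains both ends of $S$, so it is an edge joining them. This edge is $A'$, because $E$ misses $\Int B$. The disks $E$ and $B$ then have the same boundary, so their union is a sphere and is all of $\Sigma$. As $x,y\notin\Int B$, both $x$ and $y$ lie in $E$, a contradiction.
\end{proof}

\section{Polyhedral maps on arbitrary surfaces}

Write $g=2-\chi(\Sigma)$ for the Euler genus of $\Sigma$. Let $x$ and $y$ be non-cofacial, and let $\mathcal P$ be a family of $k\ge2$ internally disjoint $(x,y)$-paths.

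Cut $\Sigma$ along all the paths of $\mathcal P$. The resulting pieces are compact connected surfaces with non-empty boundary, which we call {\it regions}. Each path gives two boundary arcs, called {\it sides}, and each of $x$ and $y$ gives $k$ boundary points, called {\it corners}. Two sides that meet at a corner are copies of different paths. Copies of $x$ and $y$ alternate along each boundary circle, so a region $R$ has an even number $2s(R)$ of sides. A {\it digon} is a region that is a disk with two sides. In $\Sigma$ it is a closed disk bounded by two paths of $\mathcal P$, and its interior misses every path of $\mathcal P$.

\begin{lemma}\label{lem:count}
All but at most $4g$ paths of $\mathcal P$ lie between two digons.
\end{lemma}

\begin{proof}
Cutting turns $2$ points and $k$ arcs into $2k$ points and $2k$ arcs, so $\sum_R\chi(R)=\chi(\Sigma)+k-2$. Since $\sum_Rs(R)=k$, we get
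\begin{equation}\label{eq:euler}
\sum_R\bigl(s(R)-\chi(R)\bigr)=g.
\end{equation}
A digon contributes $0$ to this sum. Any other region either has $\chi(R)\le0$ or is a disk with $s(R)\ge2$, so it contributes at least $s(R)/2$. These other regions therefore have at most $4g$ sides in total.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:many}.}
Choose a family $\mathcal P$ of $\kappa_G(x,y)$ internally disjoint $(x,y)$-paths that minimizes $\sum_{P\in\mathcal P}r(P)$. Suppose that a path $P\in\mathcal P$ lies between two digons and revisits a face $F$. Since $F$ does not contain both $x$ and $y$, it contains an inner vertex of $P$, and so it lies in one of the two digons. Apply Lemma~\ref{lem:reroute} with this digon as $D$. The new path is internally disjoint from the other members of $\mathcal P$, which contradicts minimality. By Lemma~\ref{lem:count}, all but at most $4g=8-4\chi(\Sigma)$ members of $\mathcal P$ are therefore $W_v$-paths.
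\qed\medskip

\noindent{\it Proof of Theorem~\ref{thm:three}.}
Each two of the three paths bound a disk. If none of these disks contains the remaining path, then all three are digons, and the union of two of them is a disk that does. So there is a disk, bounded by two of the paths, whose interior contains the interior of an $(x,y)$-path $P$. Choose such a path $P$ with $r(P)$ minimum. It cuts the disk into two digons, so it is a $W_v$-path by the preceding argument.
\qed\medskip

We turn to the examples.

\begin{lemma}\label{lem:example}
If $g\ge4$, then some graph $G$ polyhedrally embedded in $\Sigma$ has vertices $x$ and $y$ with $\kappa_G(x,y)=g$ that are joined by no $W_v$-path.
\end{lemma}

\begin{proof}
Let $d=g-1$ if $g$ is even, and $d=g-2$ if $g$ is odd. Then $d$ is coprime to $2g$ and $1<d<g$. On the vertex set $\mathbb Z_{2g}$, the edges $\{i,i+1\}$ and the edges $\{i,i+d\}$ thus form two edge-disjoint Hamilton cycles, $C_x$ and $C_y$ respectively. Every edge joins an even vertex to an odd one. Partition the $4g$ edges into the $g$ four-cycles
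\[
\begin{array}{lll}
(i,\ i+1,\ i+g,\ i+g+1), & 0\le i<g, & \text{if $\Sigma$ is orientable (so $g=d+1$)},\\[2pt]
(i,\ i+1,\ i+1+d,\ i+d), & i\text{ even}, & \text{if $\Sigma$ is non-orientable}.
\end{array}
\]
Attach a disk to each four-cycle, to $C_x$ and to $C_y$. The edges of each four-cycle alternate between $C_x$ and $C_y$, so the four disks at any vertex close up in a single cycle around it. We obtain a closed connected surface of Euler characteristic $2g-4g+(g+2)=2-g$.

In the first case, each four-cycle has steps $+1,+d,+1,+d$, so directing $C_x$ and $C_y$ by the steps $-1$ and $-d$ orients all the disks coherently. In the second case, the four-cycle $(0,1,1+d,d)$ runs forwards along one edge of $C_x$ and backwards along another, so there is no coherent orientation. In both cases the surface is $\Sigma$.

Place $x$ in the disk of $C_x$ and join it to the even vertices. Place $y$ in the disk of $C_y$ and join it to the odd vertices. In each remaining disk, place a new vertex and join it to all four vertices of the boundary. Call the resulting graph $G$. Its faces are triangles, together with the quadrilaterals
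\[X_j=(x,\,j-1,\,j,\,j+1)\quad(j\text{ odd}),\qquad Y_i=(y,\,i-d,\,i,\,i+d)\quad(i\text{ even}).\]
The diagonals of the quadrilaterals are the pairs $\{x,j\}$ and $\{y,i\}$, the even pairs $\{j-1,j+1\}$, and the odd pairs $\{i-d,i+d\}$. None is an edge, and none occurs twice. So any two vertices common to two faces are joined by an edge of both faces. As no two faces have the same boundary, the embedding is polyhedral.

The vertex $x$ has degree $g$, and the $g$ paths $(x,i,i+1,y)$ with $i$ even are internally disjoint. Hence $\kappa_G(x,y)=g$.

Suppose that $P$ is a $W_v$-path from $x$ to $y$, with first edge $xi$. The face $Y_i$ contains $i$ and $y$, so $P$ stays on it from $i$ onwards. Thus $P=(x,i,j,y)$ with $j=i\pm d$. Now $X_j$ contains $x$ and $j$ but not $i$, so $P$ revisits $X_j$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Suppose first that $x$ and $y$ lie on a common face $F$. A shortest $(x,y)$-path in $\partial F$ contains every edge of $\partial F$ whose two ends it contains. Any other face meets $F$ in at most a vertex or an edge, so this path is a $W_v$-path.

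If $x$ and $y$ are non-cofacial, Theorem~\ref{thm:many} gives a $W_v$-path whenever $\kappa_G(x,y)\ge9-4\chi(\Sigma)$. Hence $3\le f(\Sigma)\le\max\{3,\,9-4\chi(\Sigma)\}$, which proves the upper bound and settles the sphere. Finally, if $\chi(\Sigma)<-1$, then $g\ge4$, and Lemma~\ref{lem:example} gives $f(\Sigma)\ge g+1=3-\chi(\Sigma)$.
\qed\medskip

\noindent{\bf Remark.} In the arXiv version of \cite{PYZ}, odd $g$ is treated by adding a crosscap inside a triangular face of the example for $g-1$. This leaves the degree of $x$ equal to $g-1$, so as written it gives only $f(\Sigma)\ge2-\chi(\Sigma)$. Lemma~\ref{lem:example} gives the stated bound for both parities.

\section{A better bound, and the projective plane}

Lemma~\ref{lem:count} gives up every side of every region other than a digon. We now show that two sides can be saved in each region that is a disk.\medskip

\noindent{\it Proof of Theorem~\ref{thm:better}.}
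Take the minimizing family $\mathcal P$ from the proof of Theorem~\ref{thm:many}. For a region $R$, let $b(R)$ be the number of paths of $\mathcal P$ that revisit a face in $R$. By \eqref{eq:euler}, it suffices to prove that
\[b(R)\le2\bigl(s(R)-\chi(R)\bigr).\]
A path counted by $b(R)$ has an inner vertex on a face in $R$, so it occurs as a side of $R$. This settles the case $\chi(R)\le0$.

Let $R$ be a disk with $2s$ sides, and suppose that $b(R)\ge2s-1$. Then at most one path occurs twice as a side of $R$. We regard each face in $R$ as a closed disk in the cut-open surface $R$. It contains at most one corner, since $x$ and $y$ are non-cofacial.\medskip

\noindent{\bf Claim:} {\sl Let $F$ be a face in $R$, and let $P\in\mathcal P$. If $u$ and $v$ are vertices of $F$ in components of $P\cap F$ that are consecutive along $P$, then no side of $R$ contains both $u$ and $v$.}\medskip

\noindent{\it Proof of the Claim.}
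Suppose that a side $\sigma$ contains both. One of $u,v$ is an inner vertex of $P$, so $\sigma$ is a copy of $P$. The sides adjacent to $\sigma$ are copies of other paths, so $\sigma$ contains the whole of both components of $P\cap F$. Hence the detour $S$ between these components has a copy in $\sigma$ with both ends on $F$.

In the disk $R$, form $B=F\cup\Delta$ as in Lemma~\ref{lem:reroute}. The gluing map $R\to\Sigma$ is injective on $F\cup S$, and the rest of $B$ lies in $\Int R$. So $B$ embeds in $\Sigma$ as a closed disk whose interior misses every path of $\mathcal P$. Lemma~\ref{lem:reroute} now contradicts the choice of $\mathcal P$. This proves the Claim.\medskip

For each path $P$ counted by $b(R)$, choose $F$, $u$ and $v$ as in the Claim, taking $u$ to be the corner of $F$ if $F$ has one. Draw a {\it chord} from $u$ to $v$ through $\Int F$. The vertex $v$ is interior to a side that is a copy of $P$; {\it mark} this side. Exactly $b(R)$ sides are marked.

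If $F$ has no corner, then $u$ is interior to a second copy of $P$, and this happens for at most one path $P$. Chords in a common face therefore all start at its corner, so all the chords can be drawn without crossings.

There is at least one chord. So among the pieces into which the chords cut $R$, there are two that are each bounded by a single chord $uv$ and an arc of $\partial R$ with no chord end in its interior. By the Claim, $u$ and $v$ do not lie on a common side. Nor are they interior to adjacent sides, since adjacent sides are copies of different paths. Each of the two arcs thus contains a whole side, which is unmarked. Hence $b(R)\le2s-2$, a contradiction.

The bound on $f(\Sigma)$ follows as in the proof of Theorem~\ref{thm:main}.
\qed\medskip

\noindent{\bf Remark.} On the projective plane, Theorem~\ref{thm:better} gives $\kappa_G(x,y)-2$ internally disjoint $W_v$-paths. This is Theorem 4.1 of \cite{PYZ}, which is proved there by a separate argument and shown to be best possible.

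\section{Concluding remarks}

In terms of the Euler genus, we now have $g+1\le f(\Sigma)\le2g+1$ for all $g\ge4$. The upper bound $2g+1$ is not attained on the torus or the Klein bottle, where $f(\Sigma)=3$ \cite{B3,PV2}. The exact value of $f(\Sigma)$, asked for in \cite[Problem 5.1]{PYZ}, is not determined here. A natural first step is the following.

\begin{prob}
Is $f(\Sigma)=5-2\chi(\Sigma)$ for infinitely many surfaces $\Sigma$?
\end{prob}

\end{document}
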